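# The Maker–Breaker happy vertex game is PSPACE-complete on caterpillars, cographs, and trees of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hilaire, Montfort and Oijid proved that the Maker–Breaker happy vertex game is PSPACE-complete on trees and NP-hard on caterpillars. We prove that it is PSPACE-complete on caterpillars, on trees of maximum degree 7, on trees of diameter 6, and on cographs of treedepth 3. The diameter and treedepth bounds are optimal unless P = PSPACE. We also obtain a polynomial kernel for neighbourhood diversity. This answers their questions on caterpillars, cographs and kernels.

## 1. Introduction

Maker and Breaker alternately claim the vertices of an initially unclaimed graph $G$, with Maker moving first. At the end, a vertex $v$ is *happy* if Maker owns its closed neighbourhood $N[v]$. Maker maximises the number of happy vertices and Breaker minimises it. Let $\mathrm{Ms}(G)$ be the score under optimal play. The problem SHVG asks, given $G$ and $s$, whether $\mathrm{Ms}(G)\ge s$. It is in PSPACE because a play has $|V(G)|$ moves.

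### Previous results

The case $s=1$ is the Maker–Breaker domination game. It is polynomial on forests and cographs [4], and PSPACE-complete on split graphs [4] and on bipartite graphs of bounded degree [8].

For general $s$, Hilaire, Montfort and Oijid [5] proved that SHVG is:

- PSPACE-complete on trees, using trees of unbounded degree and unbounded diameter;
- NP-hard on caterpillars;
- polynomial on subdivided stars and on graphs of maximum degree 2;
- fixed-parameter tractable in the neighbourhood diversity.

They asked whether the caterpillar case is in NP or is PSPACE-complete. They also left open the case of cographs (and of bounded modular-width), and the existence of a polynomial kernel.

In the related game Incidence [1], Maker scores one point for each edge whose two ends she owns. It is PSPACE-complete on forests [5], and Davies and Kutner [3] recently strengthened this to trees. I know of no later improvement for SHVG itself.

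### New results

**Theorem 1.** *SHVG is PSPACE-complete on each of the following classes:*

- **(a)** *caterpillars;*
- **(b)** *trees of maximum degree at most 7;*
- **(c)** *trees of diameter at most 6, and also forests of treedepth at most 3;*
- **(d)** *trivially perfect graphs of treedepth at most 3, and hence cographs.*

**Theorem 2.** *SHVG is solvable in polynomial time on trees of diameter at most 5 and on graphs of treedepth at most 2.*

**Corollary 3.** *SHVG has a polynomial kernel when parameterised by neighbourhood diversity. Maker–Breaker Incidence is PSPACE-complete on caterpillars.*

The reductions in [1, 5] force an order of play by attaching decreasing numbers of leaves to successive vertices. We use that idea too, but by itself it cannot give (b). In a graph of maximum degree $\Delta$, the owner of one vertex affects the score by at most $\Delta+1$, so leaves provide only boundedly many priorities. We instead build bounded-degree gadgets that are worth exponentially small *fractions* of a point, and use these fractions as priorities. They are modelled on the corridors of Go endgames [2]; see [11] for the hardness of such endgames.

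For (d), the variables lie in different components and interact only through the parity of the number of remaining moves of each size.

## 2. Games on functions

Let $X$ be a finite set of variables and $f:\{0,1\}^X\to\mathbb R$. In the game on $f$, the players alternately choose a free variable. Maker sets it to 1 and Breaker sets it to 0. Maker maximises the final value of $f$ and Breaker minimises it.

Write $M(f)$ and $B(f)$ for the values when Maker and Breaker start, respectively. A variable on which $f$ does not depend is a *dummy*. In this notation,
$$\mathrm{Ms}(G)=M\Big(\sum_{v\in V(G)}\ \prod_{u\in N[v]}u\Big).$$

We use two immediate facts. Both values are monotone in $f$. Also, $M(\varphi\circ f)=\varphi(M(f))$ for every nondecreasing $\varphi$, such as the ceiling function.

The next two lemmas are versions of the Super Lemma and the move-ordering lemma of [1, 5].

**Lemma 4 (pairing).** *Fix disjoint pairs of variables, and let $Y$ be the set of unpaired variables. Suppose that $f(x)=g(x|_Y)$ whenever every pair contains one 0 and one 1. Then $M(f)=M(g)$ and $B(f)=B(g)$.*

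*Proof.* Either player can follow an optimal strategy for $g$ on $Y$, while answering each opposing move in an untouched pair by taking its partner. If no answer is due and $Y$ is exhausted, the player opens a pair and goes on answering in the other pairs. The opponent must eventually take the partner. Thus every pair is split, and each player guarantees the value of $g$. ∎

The *increments* of a variable $u$ are the numbers $f(u=1,x)-f(u=0,x)$, where $x$ ranges over assignments to the other variables.

**Lemma 5 (priority).** *If every increment of $u$ is at least every increment of $v$, then whenever both are free, playing $u$ is at least as good as playing $v$, for either player.*

*Proof.* For every assignment $x$ to the other variables we have $f(u=1,v=0,x)\ge f(u=0,v=1,x)$. Compare the game after the move $u$ with the game after the move $v$, identifying the variable left over from $\{u,v\}$. If Maker moved, the first payoff is pointwise at least the second. If Breaker moved, it is pointwise at most the second. ∎

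In particular, suppose that $H\subseteq X$ has even size and that all increments in $H$ are at least all increments outside $H$. Then we may assume that $H$ is played first, so
$$M(f)=M\big(h\mapsto M(f(h,\cdot))\big),\tag{1}$$
where the outer game is played on $H$.

Lemma 5 also solves linear games. For integers $t_1\ge t_2\ge\dots\ge0$,
$$M\Big(\sum_i t_ix_i\Big)=t_1+t_3+\dots=\sum_{t\ge1}\Big\lceil\frac{n_t}{2}\Big\rceil,\qquad n_t=|\{i:t_i\ge t\}|.\tag{2}$$

A *positive polynomial* on $X$ is a sum of nonconstant multilinear monomials with coefficient 1, with repetitions allowed. Thus $3x$ counts as three monomials. Its *incidence graph* $I(f)$ has a vertex for each variable and a vertex $y_e$ for each monomial $e$, with $y_e$ adjacent to the variables of $e$.

A *realisation* of $f$ is obtained from $I(f)$ by attaching two new leaves to every variable and adding any set of edges between variables.

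**Lemma 6.** *If $G$ is a realisation of $f$, then*
$$\mathrm{Ms}(G)=\begin{cases}|X|/2+\lceil M(f)/2\rceil,&|X|\text{ even},\\ (|X|+1)/2+\lfloor M(f)/2\rfloor,&|X|\text{ odd}.\end{cases}$$

*Proof.* Pair the two new leaves at each $x\in X$. When they are split, $x$ is not happy and the two leaves together contribute $x$. By Lemma 4, the payoff reduces to
$$\sum_{x\in X}x+\sum_e e\,y_e.$$
Increments in $X$ are at least 1 and those of the $y_e$ are at most 1, so $X$ is played first. Maker gets $\lceil |X|/2\rceil$ of its variables.

If the resulting assignment is $a$, then $f(a)$ of the $y_e$ are worth one point each, and the rest are dummies. Maker gets half of these points, rounded up if she moves next and down otherwise. Her final score is thus a nondecreasing function of $f(a)$, which gives the formula. ∎

We use Lemma 6 as follows. Suppose that $|X|$ is even and we want to decide whether $M(f)>\tau$ for an integer $\tau$. If $\tau$ is odd, we *pad*: we replace $f$ by $f+u+u'$ for two new variables, and $\tau$ by $\tau+1$. By Lemma 4 this preserves the answer. Once $\tau$ is even, every realisation $G$ satisfies
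$$M(f)>\tau\iff \mathrm{Ms}(G)\ge (|X|+\tau)/2+1.\tag{3}$$

## 3. Quantified sums

A *quantified sum* consists of Boolean variables $\xi_1,\dots,\xi_n$, operators $Q_i\in\{\max,\min\}$, and a sum $p$ of *terms*. Each term is a nonempty product of literals $\xi_i$ or $\bar\xi_i=1-\xi_i$ on distinct variables. Its value is
$$\mathrm{val}=Q_1\xi_1\cdots Q_n\xi_n\ p(\xi).$$

**Lemma 7.** *Deciding whether $\mathrm{val}>\theta$, for a given integer $\theta$, is PSPACE-hard under either of the following restrictions.*

- **(R1)** *Every term has at most three literals, and every literal occurs in at most one term.*
- **(R2)** *Every term has at most two literals, and the quadratic terms, viewed as edges on the $2n$ literals, form a disjoint union of paths.*

*Proof.* Start with a quantified 3-CNF formula [9]. As in [10], replace the occurrences of each variable $x$ by distinct innermost existential variables $x^1,\dots,x^d$, and add the implications $x\to x^1\to\dots\to x^d\to x$. In the resulting equivalent formula $\Phi$, every literal occurs in at most two clauses. Let $\Phi$ have $\nu$ variables and $\kappa$ clauses.

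Form the usual independent-set graph $J$. It has a vertex for each literal and a vertex for each occurrence of a literal in a clause. Join $x$ to $\bar x$, make each clause a clique, and join each occurrence of $\ell$ to the literal vertex $\bar\ell$. All degrees lie between 1 and 3.

Fix a truth assignment. An independent set that avoids the false literal vertices has size at most $\nu+\kappa$. Equality requires all the true literal vertices and one true occurrence from each clause. So equality is attainable exactly when the assignment satisfies all clauses.

As in the correspondence between vertex cover and MIN-SAT [7], introduce one Boolean variable per edge of $J$, which selects one end of that edge. For each vertex $v$, take the term "every edge at $v$ selects $v$". These terms satisfy (R1).

Quantify the edges $x\bar x$ first, in the order of $\Phi$, using max for $\exists$ and min for $\forall$. The selected end represents the true literal. Quantify all other edges last, using max.

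The vertices whose terms equal 1 always form an independent set avoiding the false literal vertices. Conversely, for any such independent set, the remaining edges can be chosen to make all its terms equal 1. Hence $\mathrm{val}>\nu+\kappa-1$ exactly when $\Phi$ is true.

For (R2), start from an (R1) instance. Replace each cubic term $\ell_1\ell_2\ell_3$ by
$$s\ell_1+s\ell_2+\bar s\,\bar\ell_3+\bar s+\ell_3,$$
where $s$ is a new innermost max variable. This is a variant of a standard quadratisation [6]. The expression equals 2 when $s=0$ and $\ell_1+\ell_2+\ell_3$ when $s=1$. Its maximum is therefore $2+\ell_1\ell_2\ell_3$, so we raise $\theta$ by 2 for each replacement.

The old quadratic terms and the paths $\ell_1,s,\ell_2$ are vertex-disjoint, and every old literal has degree at most 1 in their union. The edges $\bar s\,\bar\ell_3$ attach new leaves to distinct old literals. The result is a disjoint union of paths. ∎

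Given a quantified sum, define a set $H$ of game variables, partitioned into ordered blocks $H_1,\dots,H_r$, as follows. Take the blocks $\{h_{\xi_i},h_{\bar\xi_i}\}$ in order. Insert singleton blocks of new variables where needed so that:

- the block of $\xi_i$ is preceded by an even number of variables exactly when $Q_i=\max$;
- $|H|$ is even.

An assignment to $H$ is *consistent* if $h_{\bar\xi_i}=1-h_{\xi_i}$ for all $i$. It then represents the assignment $\xi_i=h_{\xi_i}$. For a term $T$, put $T^*=\prod_{\ell\in T}h_\ell$, and let $p^*=\sum_TT^*$. From now on, $m\ge1$ denotes the number of terms.

**Lemma 8 (ordering).** *Let $P:\{0,1\}^H\to[0,R]$ agree with $ap+b$ on consistent assignments, where $a>0$. If $\lambda_j-\lambda_{j+1}\ge2R$ for all $j<r$, then*
$$M\Big(P+\sum_j\lambda_j\sum_{h\in H_j}h\Big)=a\cdot\mathrm{val}+b+\Lambda.$$
*Here $\Lambda$ is the sum of $\lambda_j$ over all two-element blocks and over those singleton blocks that are preceded by an even number of variables.*

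*Proof.* Increments in $H_j$ lie in $[\lambda_j-R,\lambda_j+R]$. By Lemma 5, we may assume that the blocks are played in order. Every two-element block is then split, and the linear part equals $\Lambda$. The first player in the block of $\xi_i$ chooses the value of $\xi_i$, and that player is Maker exactly when $Q_i=\max$. ∎

## 4. Caterpillars and shallow trees

Consider the positive polynomial
$$f=p^*+\sum_{j=1}^r2m(r-j)\sum_{h\in H_j}h.\tag{4}$$
It has polynomially many monomials, and $M(f)=\mathrm{val}+\Lambda$ by Lemma 8. Put $\tau=\theta+\Lambda$ and pad if necessary. By (3), it suffices to find a realisation of $f$ in the required class.

**Proof of Theorem 1(a).** Use an (R2) instance. The variables and quadratic monomials form disjoint paths in $I(f)$, possibly single vertices, whose ends are variables. Concatenate them into one path by adding edges between their ends. Every other vertex of this realisation is a leaf attached to a variable, so the realisation is a caterpillar. ∎

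**Proof of Theorem 1(c).** Use an (R1) instance. In the realisation with no added edges, each component is a star or consists of a term vertex, its variables, and their leaves. This forest has treedepth at most 3.

For the diameter bound, first multiply every term by one new innermost max variable $c$. Since $p\ge0$, this does not change the value. Now form (4). In $I(f)$, the vertex $h_c$ is adjacent to all the term vertices, and the terms share no other variable. So $I(f)$ is a forest.

Every component not containing $h_c$ contains exactly one variable; join that variable to $h_c$. The resulting realisation is a tree. Every variable is within distance 2 of $h_c$, and every vertex is within distance 3 of $h_c$. ∎

## 5. Trees of bounded degree

### 5.1 Corridors

For variables $v_0,v_1,\dots$, define the monomials
$$\mu_{2t+1}=v_{2t}v_{2t+1},\qquad \mu_{2t+2}=v_{2t}v_{2t+1}v_{2t+2}\qquad(t\ge0).$$
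Both contain the *base pair* $\{v_{2t},v_{2t+1}\}$. For $0\le i\le k$, the *corridor* $C_{i,k}$ is
$$C_{i,k}=\sum_{j=i+1}^{k}\mu_j\quad\text{with }v_0=\dots=v_i=1.$$
Its variables are $v_{i+1},\dots,v_k$. Its *length* is $k-i$ and its *front* is $v_{i+1}$. For example,
$$C_{0,1}=v_1,\qquad C_{0,2}=v_1+v_1v_2,\qquad C_{0,3}=v_1+v_1v_2+v_2v_3.$$
Define the *worth* of a corridor of length $d$ to be $1-2^{-d}$.

**Lemma 9.** *Let $f$ be a sum of corridors on disjoint sets of variables, with any number of additional dummies. If the total worth is $\rho$, then*
$$M(f)=\lceil\rho\rceil,\qquad B(f)=\lfloor\rho\rfloor.$$

*Proof.* We first record three facts about a summand $C_{i,k}$ of positive length.

**(i)** *If Maker takes the front, the summand becomes $1+C_{i+1,k}$.* This follows from the definition.

**(ii)** *If Breaker takes the front, the summand can be deleted, leaving only dummies.* Each monomial is a product of consecutive variables. A surviving monomial therefore lies entirely beyond the front, so both variables of its base pair are free. Distinct base pairs are disjoint, and splitting them makes all surviving monomials vanish. Apply Lemma 4.

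**(iii)** *If Maker takes $v_s$ with $s>i+1$ and Breaker then takes the front, the summand can be replaced by a shorter corridor and dummies.* Put $t=\lfloor s/2\rfloor$, so that $2t\ge i+1$.

If $2t=i+1$, then $s=2t+1$ and every monomial containing $v_s$ also contains the front. The argument for (ii) applies and leaves a corridor of length 0.

Suppose that $2t>i+1$. Every surviving $\mu_j$ with $j\le2t$ has a free base pair whose indices are below $2t$. These pairs do not occur in the monomials with $j>2t$, so Lemma 4 removes all the monomials with $j\le 2t$. The remaining monomials are symmetric in $v_{2t}$ and $v_{2t+1}$, and Maker owns one of these. They therefore form a copy of $C_{2t,k}$, which is shorter than $C_{i,k}$.

We now use induction on the number of variables. If all lengths are 0, then $f=0$ and the claim holds. Otherwise, let $d^*$ be the largest length, so that $\rho$ is a multiple of $2^{-d^*}$.

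Suppose that Maker starts.

- By (i), taking the front of a corridor of length $d$ gives the value $1+\lfloor\rho-2^{-d}\rfloor$. This is at most $\lceil\rho\rceil$, with equality when $d=d^*$.
- By (iii), any other move in a corridor gives at most $\lceil\rho\rceil$.
- A dummy move gives $\lfloor\rho\rfloor$.

Hence $M(f)=\lceil\rho\rceil$.

Suppose that Breaker starts.

- By (ii), taking the front of a corridor of length $d$ gives $\lceil\rho-1+2^{-d}\rceil$. This is at least $\lfloor\rho\rfloor$, with equality when $d=d^*$.
- Any other move in that corridor gives at least $\lceil\rho-1+2^{-d}\rceil$, since replacing what remains of the corridor by 0 can only lower the payoff.
- A dummy move gives $\lceil\rho\rceil$.

Hence $B(f)=\lfloor\rho\rfloor$. ∎

A *gated corridor* is a polynomial
$$D_k[T]=\sum_{t=0}^{k-1}v_{2t}v_{2t+1}(1+v_{2t+2})+T\,v_{2k}v_{2k+1},\qquad v_0=1.$$
Here $k\ge0$, the variables $v_1,\dots,v_{2k+1}$ are new, and the *gate* $T$ is either 1 or a monomial on $H$. When $T=1$ this is $C_{0,2k+1}$. When $T=0$ it is $C_{0,2k}$ with one dummy. Once $H$ is assigned, its worth is therefore
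$$1-4^{-k}+\tfrac12\,4^{-k}\,T.\tag{5}$$

### 5.2 Removing the cycles

The incidence graph of a long corridor has 4-cycles, because $\mu_{2t+1}$ and $\mu_{2t+2}$ share two variables. The following gadget avoids them.

For $A,b\in\{0,1\}$ and three new variables $y,y',y''$, put
$$\gamma(A,b)=y+yy'+Ay'y''+by''.$$
In each case this reduces to a constant plus a sum of corridors:

| $(A,b)$ | $\gamma(A,b)$ | constant plus worth |
|---|---|---|
| $(0,0)$ | $C_{0,2}$, with a dummy | $3/4$ |
| $(1,0)$ | $C_{0,3}$ | $7/8$ |
| $(0,1)$ | $C_{0,2}+C_{0,1}$ | $5/4$ |
| $(1,1)$ | $(y+y'')(1+y')$, which becomes $1+C_{0,1}$ on pairing $y$ with $y''$ | $3/2$ |

The last column equals
$$\tfrac34+\tfrac12b+\tfrac18A(1+b).\tag{6}$$

### 5.3 Proof of Theorem 1(b)

Take an (R1) instance with threshold $\theta$ and blocks $H_1,\dots,H_r$. Put $q=r+m$ and $\varepsilon=\frac12 4^{-q}$.

**Step 1: fractional priorities.** Take a gated corridor $D_j[h]$ for each $j$ and each $h\in H_j$. Take a gated corridor $D_q[T^*]$ for each term $T$. By (5), their total worth, as a function on $\{0,1\}^H$, is
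$$\rho=c_0+\varepsilon\Big(p^*+\sum_j4^{q-j}\sum_{h\in H_j}h\Big),$$
where $c_0$ is an integer multiple of $\varepsilon$.

Consecutive weights $4^{q-j}$ differ by at least $3\cdot4^m\ge2m$. Lemma 8 therefore gives $M(\rho)=c_1+\varepsilon(\mathrm{val}-\theta)$, where $c_1$ is an integer multiple of $\varepsilon$ that can be computed in polynomial time.

Write the fractional part of $c_1$ as $\sum_{k=0}^qd_k\cdot\frac12 4^{-k}$, with digits $d_k\in\{0,1,2,3\}$. Add $d_k$ copies of $D_k[1]$, each of worth $1-\frac12 4^{-k}$. The total worth, still denoted by $\rho$, now satisfies
$$M(\rho)=Z+\varepsilon(\mathrm{val}-\theta)\tag{7}$$
for a known integer $Z$.

Let $U$ be the sum of all these gated corridors, and let $V$ be the set of their new variables. Add one dummy to $V$ if necessary to make $|V|$ even. By Lemma 9, for every assignment $h$ to $H$,
$$M(U(h,\cdot))=\lceil\rho(h)\rceil.\tag{8}$$

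Each $D_k[T]$ is a sum of $k+1$ *links* of the form $A(1+b)$. For $t<k$, link $t$ has $A=v_{2t}v_{2t+1}$ and $b=v_{2t+2}$. Link $k$ has $A=Tv_{2k}v_{2k+1}$ and $b=0$. Let $L$ be the total number of links, and put
$$K=12|H|+10|V|+6L.$$
Adding two copies of $D_0[1]$ increases $|V|$ and $L$ by 2 each, and increases $Z$ by 1. It thus increases $K+Z$ by $33\equiv1\pmod8$. By doing this at most seven times, we may assume that $K+Z=8\tau$ for an integer $\tau$.

**Step 2: the polynomial.** Every variable of $V$ is the $b$ of at most one link. Let $V_0$ be the set of those that are the $b$ of no link. Define the positive polynomial
$$F=3\sum_{h\in H}h+2\sum_{v\in V}v+\sum_{\text{links}}\gamma(A,b)+\sum_{v\in V_0}vz_v.$$
Each link gets its own new variables $y,y',y''$, and the monomial $by''$ is omitted in the last link of each corridor. The $z_v$ are also new. Call all these new variables *auxiliary*, and add an auxiliary dummy if necessary to make their number even.

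We compute $M(F)$. Auxiliary variables have increments at most 2, and variables of $H\cup V$ have increments at least 2. So (1) applies to $H\cup V$.

Fix an assignment to $H\cup V$. Each $vz_v$ becomes either 0 or a corridor of length 1, and so has worth $v/2$. By the table, (6), and Lemmas 4 and 9, the remaining game has value $\lceil F_1\rceil$, where
$$F_1=3\sum_{h\in H}h+\tfrac52\sum_{v\in V}v+\tfrac34L+\tfrac18U.$$
Hence $M(F)=\lceil M(F_1)\rceil$, where $F_1$ is played on $H\cup V$.

A variable of $V$ lies in at most three monomials of $U$. Its increments in $F_1$ are thus at most $\frac52+\frac38<3$. Increments in $H$ are at least 3. So (1) applies again, now to $H$.

With $H$ played first, Maker gets exactly half of $H$ and half of $V$. By (8),
$$M(F_1)=\tfrac32|H|+\tfrac54|V|+\tfrac34L+\tfrac18\lceil M(\rho)\rceil=\frac{K+\lceil M(\rho)\rceil}{8}.$$
Using (7) and the identity $\lceil\lceil x\rceil/8\rceil=\lceil x/8\rceil$, we obtain
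$$M(F)=\tau+\Big\lceil\frac{\varepsilon(\mathrm{val}-\theta)}8\Big\rceil.$$
Therefore $M(F)>\tau$ if and only if $\mathrm{val}>\theta$.

**Step 3: the tree.** We first check that $I(F)$ is a forest. In one gated corridor, write $\alpha_t$ and $\beta_t$ for the monomials $Ay'y''$ and $by''$ of link $t$. The part of $I(F)-H$ belonging to this corridor consists of the path
$$\alpha_0,\ y''_0,\ \beta_0,\ v_2,\ \alpha_1,\ y''_1,\ \beta_1,\ v_4,\ \dots,\ v_{2k},\ \alpha_k$$
with pendant trees attached. It is thus a tree. It is joined to $H$ only by the edges from $\alpha_k$ to the variables of the gate.

Contract each of these trees to a vertex. Each $D_j[h]$ becomes a leaf at $h$, and each $D_k[1]$ becomes isolated. By (R1), the corridors $D_q[T^*]$ become the centres of vertex-disjoint stars. Linear monomials and dummies create no cycles. Hence $I(F)$ is a forest.

Every monomial of $F$ has at most $3+2+2=7$ variables. The degrees of the variables are bounded as follows.

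| variable | monomials containing it | degree after adding two leaves |
|---|---|---|
| in $H$ | at most $3+2$ | at most 7 |
| in $V$ | at most $2+2$ | at most 6 |
| auxiliary | at most 2 | at most 4 |

Pad $F$ if $\tau$ is odd, counting the two padding variables as auxiliary. Every component of $I(F)$ contains an auxiliary variable. Choose one in each component and join the chosen variables in a path, which raises their degrees to at most 6.

The resulting realisation is a tree of maximum degree at most 7. There are $O(q)$ gated corridors, each of size $O(q)$, so the construction takes polynomial time. Equation (3) completes the reduction. ∎

## 6. Cographs

The *closure* of a rooted forest joins every vertex to all its ancestors. These closures are the trivially perfect graphs, a subclass of the cographs. If the forest has at most three levels, its closure has treedepth at most 3.

**Proof of Theorem 1(d).** Take an (R2) instance. We first express $p$ by parities. Form a list $S_1,\dots,S_L$ of subsets of $H$ as follows:

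- for each linear term $\ell$, list $\{h_\ell\}$ twice;
- for each quadratic term $\ell\ell'$, list $\{h_\ell\}$, $\{h_{\ell'}\}$ and $\{h_\ell,h_{\bar\ell'}\}$.

Let $P:\{0,1\}^H\to[0,L]$ count the listed sets that contain an odd number of 1s. On a consistent assignment, a linear term contributes $2\ell$ and a quadratic term contributes $1+2\ell\ell'$. Thus $P=2p+b$ on consistent assignments, where $b$ is the number of quadratic terms.

For $h\in H$ and $1\le t\le2L$, put
$$n_{h,t}=2(2L-t)+\mathbf 1[h\in S_{\lceil t/2\rceil}],$$
and put $n_{h,2L+1}=0$. These numbers are nonincreasing in $t$. Since each listed set is used twice, $\sigma_h=\frac12\sum_tn_{h,t}$ is an integer. Define
$$\lambda_j=2L(r-j+1)+\max_{h\in H}\sigma_h,\qquad w_h=\lambda_j-\sigma_h\quad(h\in H_j).$$
Then $w_h\ge2L$ for every $h$.

Build a rooted forest whose roots are the elements of $H$. Give each root $h$ exactly $2w_h$ leaf children. In addition, for each $1\le t\le2L$, give it $n_{h,t}-n_{h,t+1}$ children called *switches of size $t$*. A switch of size $t$ has $2t$ leaf children. Let $G$ be the closure of this forest. It has polynomial size.

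Pair up sibling leaves of the forest. When these pairs are split, no root or switch is happy. By Lemma 4, the payoff reduces to
$$\sum_{h\in H}h\Big(w_h+\sum_{y\text{ a switch of }h}\mathrm{size}(y)\,y\Big).$$
Roots have increments at least $2L$ and switches have increments at most $2L$, so (1) applies to $H$.

After $H$ is assigned, the game is linear. The number of its coefficients that are at least $t$ is $n_t=\sum_hn_{h,t}\,h$. This number is odd exactly when $S_{\lceil t/2\rceil}$ contains an odd number of 1s. By (2), Maker's total score is
$$\sum_hw_hh+\sum_{t=1}^{2L}\Big\lceil\frac{n_t}2\Big\rceil=\sum_h(w_h+\sigma_h)h+P=\sum_j\lambda_j\sum_{h\in H_j}h+P.$$
Lemma 8 now gives $\mathrm{Ms}(G)=2\,\mathrm{val}+b+\Lambda$, which completes the reduction. ∎

## 7. The polynomial cases: proof of Theorem 2

**Treedepth at most 2.** Such a graph is a forest of stars. Components $K_2$ can be deleted by Lemma 4. By the same lemma, an isolated vertex can be replaced by a star with two leaves. What remains is a realisation of $\sum_u(\deg u-2)u$, where $u$ ranges over the centres. Its score is given by Lemma 6 and (2).

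**Trees of diameter at most 5.** We may assume that the tree has an edge. Choose an edge $c_1c_2$ such that every vertex is within distance 2 of $\{c_1,c_2\}$. Call the non-leaf vertices outside $\{c_1,c_2\}$ *roots*. Each root is adjacent to one $c_i$ and otherwise only to leaves.

By Lemma 4, pair off sibling leaves outside $\{c_1,c_2\}$ until each vertex has at most one such leaf left. The *core* consists of $c_1$, $c_2$ and their remaining leaves, so it has at most four variables. A *branch* consists of a root $u$ and its remaining leaf $z$, if it has one.

Suppose that $u$ is adjacent to $c_i$ and originally had $d$ other neighbours. Define the *weight* of $u$ and of its branch to be $w_u=\lfloor d/2\rfloor$. The branch contributes
$$w_u\,u+\mathbf 1[d\text{ odd}]\,uz+\mathbf 1[d=1]\,uzc_i$$
to the payoff. The only other monomial that can involve the branch is that of $N[c_i]$, which contains $u$. So the increments of $u$ lie in $[w_u,w_u+3]$, and those of $z$ are at most 2.

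In a given position, let $w$ be the largest weight of a free root, or 0 if there is none. By Lemma 5, we may forbid all moves in branches of weight at most $w-3$. Since $w$ never increases, these branches are untouched in every position reachable under this rule. In each branch of weight greater than $w$, the root is already claimed.

Up to renaming variables and adding a constant, the remaining game is therefore determined by the following data:

- the number $w$, the player to move, and the states of the core variables;
- for each $i$, whether Breaker owns a root adjacent to $c_i$;
- the numbers of free leaves under Maker's roots and under Breaker's roots of weight greater than $w$;
- for the weights $w-2$, $w-1$ and $w$, the number of branches with each combination of $i$, $d$, and states of $u$ and $z$.

This is a bounded number of integers, each at most $|V(G)|$, so only polynomially many different games occur. Normalise each payoff by subtracting its constant term. Minimax with memoisation then computes the score in polynomial time. ∎

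## 8. Proof of Corollary 3

**The kernel.** Let $G$ have $n$ vertices and neighbourhood diversity $w$. Thus $V(G)$ splits into $w$ classes, computable in polynomial time, such that $N(u)\setminus\{v\}=N(v)\setminus\{u\}$ for any $u,v$ in the same class. We may assume that $0\le s\le n$.

The payoff is symmetric within each class. By Lemma 4, we can give half of each class to each player, leaving at most one free vertex per class. All of Maker's vertices in one class then contribute the same monomial. The payoff therefore has at most $w$ variables and at most $2w$ distinct monomials, with coefficients at most $n$.

If $n\ge2^w$, solve the instance by evaluating its at most $3^w$ positions, which takes time polynomial in $n$. Output a fixed yes-instance or no-instance.

Otherwise, the payoff and the threshold can be written with $O(w^2)$ bits. Deciding the game on a polynomial with binary coefficients is in PSPACE. By Theorem 1, this description can be transformed in time $w^{O(1)}$ into an equivalent SHVG instance, whose size is then $w^{O(1)}$.

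**Incidence.** The payoff of Incidence is $\sum_{uv\in E(G)}uv$. Take an (R2) instance. The quadratic monomials of $p^*$ form disjoint paths covering $H$, some of which may be single vertices. Concatenate them by inserting a new path $b,a,a',b'$ between consecutive ones. Let $P$ be $p^*$ plus one monomial for each new edge.

For each inserted path, append singleton blocks in the order $a,b,a',b'$. Add linear terms as in (4), using all the blocks and replacing $m$ by the number of monomials of $P$.

As in Lemma 8, the blocks are played in order. Since $|H|$ is even, Maker gets every $a$ and $a'$, and Breaker gets every $b$ and $b'$. Each inserted path, with its two attaching edges, contributes exactly 1. The value of the game is thus $\mathrm{val}$ plus a known constant.

Finally, represent each linear monomial $x$ by two leaves attached to $x$. By Lemma 4, this preserves the value. The result is an instance of Incidence on a caterpillar. Membership in PSPACE holds as for SHVG. ∎

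## 9. Open cases

On trees, SHVG is polynomial for maximum degree at most 2 [5] and PSPACE-complete for maximum degree 7. Degrees 3 to 6 remain open, as does the case of caterpillars of bounded degree.

## References

1. G. Bagan, Q. Deschamps, E. Duchêne, B. Durain, B. Effantin, V. Gledel, N. Oijid, A. Parreau. Incidence, a scoring positional game on graphs. *Discrete Mathematics* 347 (2024), 113570.
2. E. Berlekamp, D. Wolfe. *Mathematical Go: Chilling Gets the Last Point.* A K Peters, 1994.
3. A. Davies, D. C. Kutner. Fjords is hard on honeycomb trees. arXiv:2611.41310, 2026.
4. E. Duchêne, V. Gledel, A. Parreau, G. Renault. Maker–Breaker domination game. *Discrete Mathematics* 343 (2020), 111955.
5. M. Hilaire, P. Montfort, N. Oijid. On the complexity of the Maker-Breaker happy vertex game. arXiv preprint, January 2026.
6. V. Kolmogorov, R. Zabih. What energy functions can be minimized via graph cuts? *IEEE Transactions on Pattern Analysis and Machine Intelligence* 26 (2004), 147–159.
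7. M. V. Marathe, S. S. Ravi. On approximation algorithms for the minimum satisfiability problem. *Information Processing Letters* 58 (1996), 23–29.
8. N. Oijid. Bounded degree QBF and positional games. *Algorithms and Complexity (CIAC 2025)*, 121–135.
9. L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. *STOC 1973*, 1–9.
10. C. A. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8 (1984), 85–89.
11. D. Wolfe. Go endgames are PSPACE-hard. In *More Games of No Chance*, MSRI Publications 42, 2002.
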